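\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb{R}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Steady Ricci $4$-solitons that dimension reduce]{A short proof of the dichotomy for four-dimensional steady Ricci solitons that dimension reduce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow, Deng and Ma proved that a $4$-dimensional steady gradient Ricci soliton which dimension reduces either has one spherical space form as its only reduction or has the Bryant $3$-soliton among its reductions. We give a short proof of this theorem. It needs no noncollapsing hypothesis, no intrinsic geometry of level sets, no entropy, and no classification of ancient solutions or shrinking solitons. The same lemmas give a short proof of their result on solitons with nonnegative Ricci curvature outside a compact set.
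\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Type II singularities of the Ricci flow are often modeled on steady gradient Ricci solitons. In dimension $3$, the only nonflat noncollapsed one is the Bryant soliton, by Brendle's theorem \cite{Br1}. In dimension $4$ there are more examples, and a first step toward understanding them is to find their rescaled limits at infinity.

In this paper $(M,g,f)$ is a connected, complete, noncompact $4$-dimensional steady gradient Ricci soliton, so that $\Ric=\Hess f$. We write $\phi_t$ for the flow of $-\nabla f$ and $\rho$ for the distance from a fixed point $o$. The associated Ricci flow and its rescalings are
\[
g(t)=\phi_t^*g,\qquad g_Q(t)=Q\,g(t/Q)\qquad(t\in\RR,\ Q>0).
\]
The following terminology comes from \cite{CDM}.

\begin{defi}\label{def}
A complete $3$-dimensional Ricci flow $(N,h(t))$, $t\le0$, with bounded curvature is a \textbf{dimension reduction} of $(M,g,f)$ if there are points $p_i\to\infty$ with $Q_i=|{\Rm}|(p_i)>0$ and
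\begin{equation}\label{conv}
(M,g_{Q_i}(t),p_i)\longrightarrow(N\times\RR,h(t)+ds^2,p_\infty),\qquad t\le0,
\end{equation}
in the smooth pointed Cheeger--Gromov sense. The soliton then \textbf{weakly dimension reduces} to $(N,h(t))$. It \textbf{dimension reduces to $3$-manifolds} if every sequence $p_i\to\infty$ has a subsequence of this kind. If in addition all its reductions are isometric to $(N,h(t))$, it \textbf{strongly dimension reduces} to $(N,h(t))$.
\end{defi}

Our purpose is to give a short proof of the main theorem of \cite{CDM}. Here and below, the names of the model spaces also denote their Ricci flows, up to a constant scale.

\begin{theo}[{Chow--Deng--Ma \cite[Theorem 1.3]{CDM}}]\label{main}
Suppose that $(M^4,g,f)$ dimension reduces to $3$-manifolds. Then it strongly dimension reduces to a spherical space form $\mathbb S^3/\Gamma$, or it weakly dimension reduces to the Bryant $3$-soliton.
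\end{theo}

The original proof occupies Sections 2--6 of \cite{CDM}. When no reduction is a steady soliton, it obtains $\partial_tR\ge\epsilon R^2$ near infinity and deduces two-sided linear bounds for $f$ and $R^{-1}$. It then adapts the work of Deng and Zhu \cite{DZ1,DZ2} to control the intrinsic curvature, diameter and volume of the level sets of $f$ and to make them converge. Their limit is identified by a blow-down, the classification of shrinking $3$-solitons, and Perelman's entropy. A second dimension reduction identifies the steady limit in the other case.

Finer descriptions of the reductions were later found by Zhao and Zhu \cite{ZZ} and by Chan, Ma and Zhang \cite{CMZ}. These assume nonnegative sectional curvature, at least near infinity, and rely on the classification of $3$-dimensional $\kappa$-solutions \cite{Br2,BDS}. The recent classification results \cite{De,Fa} also assume a sign for the curvature, which Theorem \ref{main} does not.

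We keep the general plan of \cite{CDM}, namely decay, compactness and roundness, and replace each step by a direct argument.
\begin{enumerate}
\item If $\rho R$ is unbounded, we pick points where $R$ is almost maximal on a ball of radius much larger than $R^{-1}$. Since $\phi_t$ has bounded speed, this choice in space controls the rescaled flows in both directions of time. The limit is eternal and attains its maximal curvature, so it comes from the Bryant soliton.
\item If $\rho R$ is bounded, Perelman's distance estimate shows that trajectories of $\nabla f$ separate no faster than $\sqrt t$. The intermediate value theorem on a large circle then forces every reduction to be compact.
\item We maximize $|{\Ric}|^2/R^2$ over all reductions at once. By the strong maximum principle the maximum is $1/3$ or $1/2$, and a volume computation excludes $1/2$.
\end{enumerate}

Several of the devices are adapted from earlier work. Weighted point picking is standard; see \cite{H5}. The bound in (2) is an extrinsic version of the diameter estimate in \cite[Section 3]{DZ1}, and measuring distances in $M$ removes the need for the Gauss equation. The quantity in (3) is Hamilton's \cite{H1}, and Ni and Wallach \cite{NW} used it to classify shrinking solitons. Our proof that $\Gamma$ is unique follows the discreteness argument for tangent flows in \cite[Section 3]{BCDMZ}.

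The same lemmas yield the principal application in \cite{CDM}. A Riemannian $n$-manifold is \textbf{$\kappa$-noncollapsed} if $\vol B(x,r)\ge\kappa r^n$ whenever $r>0$ and $|{\Rm}|\le r^{-2}$ on $B(x,r)$. A flow is $\kappa$-noncollapsed if each time slice is.

\begin{theo}[{\cite[Theorem 1.12]{CDM}}]\label{app}
Suppose that $(M^4,g,f)$ is $\kappa$-noncollapsed, has bounded curvature, and has $\Ric\ge0$ outside a compact set $K$. Then it is Ricci flat or satisfies the conclusion of Theorem \ref{main}.
\end{theo}

The results of \cite{CDM} on singularity models and K\"ahler surfaces are deduced from this statement in Section 10 of that paper. We do not repeat those short deductions.

Section \ref{sec-basic} lists the results that we quote. Steps (1), (2) and (3) are carried out in Sections \ref{sec-decay}, \ref{sec-geom} and \ref{sec-unique}, which complete the proof of Theorem \ref{main}. Section \ref{sec-app} is needed only for Theorem \ref{app}.

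\section{Basic properties of dimension reductions}\label{sec-basic}

We use the following published results, together with an evolution equation of Hamilton recalled in Section \ref{sec-unique}. All flows are complete.

\begin{itemize}
\item[(A)] (Chen \cite{Ch}.) An ancient flow has $R\ge0$, and in dimension $3$ it has nonnegative sectional curvature. By the maximum principle, $R>0$ everywhere on a steady soliton which is not Ricci flat, and on a nonflat ancient $3$-dimensional flow with bounded curvature.

\item[(B)] (Hamilton \cite{H4}; see \cite[Chapter 5]{MT}.) Let $J$ be $(-\infty,0]$ or $\RR$, and let $(M_i^n,g_i(t),p_i)$, $t\in J$, be $\kappa$-noncollapsed flows. Suppose there is a constant $C$ such that, for every $L$, we have $|{\Rm}|\le C$ on $B_{g_i(0)}(p_i,L)\times(J\cap[-L,L])$ for all large $i$. Then a subsequence converges to a $\kappa$-noncollapsed flow on $J$ with $|{\Rm}|\le C$.

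\item[(C)] (Hamilton \cite{H2}; Shi \cite{Sh}, Chen--Zhu \cite{CZ}.) If a simply connected ancient $3$-dimensional flow with bounded nonnegative curvature has a zero sectional curvature at time $t_0$, then it splits off a line for $t<t_0$. In any dimension, if a flow with bounded curvature splits off a line at one time, then the splitting persists at later times, by existence and uniqueness.

\item[(D)] (Hamilton \cite{H3}.) A simply connected flow defined for all $t\in\RR$, with uniformly bounded and positive curvature operator, is a steady gradient soliton if $R$ attains its supremum over space-time.

\item[(E)] (Brendle \cite{Br1}.) A nonflat $\kappa$-noncollapsed steady gradient $3$-soliton is the Bryant soliton up to scale.

\item[(F)] (Perelman \cite[Lemma 8.3(b)]{Pe}; see \cite[Section 27]{KL}.) Suppose that at time $t$ an $n$-dimensional flow has $\Ric\le\Lambda$ on the $r$-balls about $x$ and $y$, where $\Lambda\ge0$. Then $\frac{d}{dt}d_{g(t)}(x,y)\ge-2\Lambda r-2(n-1)/r$ at that time, if the derivative exists.
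\end{itemize}

Noncollapsing passes to smooth pointed limits and to covering spaces. It also passes from $N\times\RR$ to $N$, with $\kappa/2$ in place of $\kappa$.

If $M$ is not Ricci flat, then $R+|\nabla f|^2$ is a positive constant \cite{H5}, and we scale $g$ to make it $1$. Thus
\begin{equation}\label{speed}
0<R\le1,\qquad|\nabla f|^2=1-R,\qquad d(x,\phi_t(x))\le|t|.
\end{equation}

The next lemma is a form of \cite[Lemmas 4.1 and 5.2]{CDM}.

\begin{lem}\label{basic}
If $(M,g,f)$ dimension reduces to $3$-manifolds, then $R>0$, and there are $C_0,\kappa>0$ such that for all $x\in M$,
\begin{equation}\label{uniform}
|{\Rm}|(x)\le C_0R(x),\qquad\vol B(x,r)\ge\kappa r^4\ \text{ for }0<r\le|{\Rm}|(x)^{-1/2}.
\end{equation}
In particular, $M$ is $\kappa$-noncollapsed.
\end{lem}

\begin{proof}
A reduction has $|{\Rm}|=1$ at its base point, so it has $R>0$ by (A). Hence $M$ is not Ricci flat, and $R>0$ on $M$.

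For any sequence $x_i\in M$, bounded or not, a subsequence of $(M,|{\Rm}|(x_i)g,x_i)$ therefore converges smoothly to a complete manifold with $R>0$. Along this subsequence, $R(x_i)/|{\Rm}|(x_i)$ has a positive lower bound, and so do the volume ratios of the balls about $x_i$ of rescaled radius at most $1$. Since the sequence was arbitrary, \eqref{uniform} follows.
\end{proof}

Both inequalities in \eqref{uniform} are scale invariant, so they hold at every time on each limit $N\times\RR$. Also, when $|{\Rm}|\le C_0R$, rescaling by $R(p_i)$ instead of $|{\Rm}|(p_i)$ changes a subsequential limit only by a constant scale.

\section{Linear curvature decay}\label{sec-decay}

\begin{theo}\label{decay}
Suppose that $(M,g,f)$ dimension reduces to $3$-manifolds and that the Bryant $3$-soliton is not one of its reductions. Then there is a constant $A$ such that
\begin{equation}\label{linear}
|{\Rm}|\le\frac{A}{1+\rho}\quad\text{on }M.
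\end{equation}
\end{theo}

We first show that a failure of linear decay produces an eternal limit.

\begin{lem}\label{pick}
Suppose that $M$ is not Ricci flat, is $\kappa$-noncollapsed, and satisfies $|{\Rm}|\le C_0R$. If $\rho R$ is unbounded, there are points $p_i\to\infty$ such that, with $Q_i=R(p_i)$, the flows $(M,g_{Q_i}(t),p_i)$ converge for all $t\in\RR$ to a $\kappa$-noncollapsed flow with bounded curvature and
\[
R\le1=R(p_\infty,0).
\]
\end{lem}

\begin{proof}
Choose $x_i$ with $r_iR(x_i)\to\infty$, where $r_i=\rho(x_i)/2$. Put $\delta_i=r_i-d(x_i,\cdot)$, and let $p_i$ maximize $\delta_iR$ on the closed ball $\{\delta_i\ge0\}$. Then $\rho(p_i)\ge r_i\to\infty$ and
\[
A_i:=\delta_i(p_i)Q_i\ge r_iR(x_i)\to\infty.
\]
Fix $L>0$. Let $x\in B_{Q_ig}(p_i,L)$ and $|t|\le L$, and put $y=\phi_{t/Q_i}(x)$. By \eqref{speed},
\[
d(p_i,y)\le LQ_i^{-1/2}+LQ_i^{-1}\le2LQ_i^{-1}.
\]
So $\delta_i(y)\ge(A_i-2L)/Q_i>0$ for large $i$, and the choice of $p_i$ gives
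\[
R_{g_{Q_i}(t)}(x)=\frac{R(y)}{Q_i}\le\frac{A_i}{Q_i\delta_i(y)}\le\frac{A_i}{A_i-2L}\longrightarrow1.
\]
Since $|{\Rm}|\le C_0R$, the lemma follows from (B).
\end{proof}

\begin{lem}\label{bryant}
If the limit in Lemma \ref{pick} has the form $(N\times\RR,h(t)+ds^2)$ for $t\le0$, then $(N,h(t))$ is the Bryant $3$-soliton.
\end{lem}

\begin{proof}
By (C) the splitting persists for $t>0$. So $h(t)$ is eternal, has bounded curvature, and attains its maximal scalar curvature. By (A) and (C), the universal cover $\widetilde N$ either is positively curved at all times, or is at all times the product of a line and a positively curved surface. Applying (D) to $\widetilde N$ or to the surface, we see that $\widetilde N$ is a steady gradient soliton. It is nonflat and noncollapsed, so it is the Bryant soliton by (E). Every isometry of the Bryant soliton fixes the tip, and hence $N=\widetilde N$.
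\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
If \eqref{linear} fails, then Lemma \ref{basic} shows that Lemma \ref{pick} applies. By the dimension reduction hypothesis, the resulting limit splits off a line for $t\le0$. Lemma \ref{bryant} then makes the Bryant $3$-soliton a reduction, contrary to assumption.
\end{proof}

\section{Asymptotic geometry under linear decay}\label{sec-geom}

\begin{theo}\label{compact}
Suppose that $(M,g,f)$ dimension reduces to $3$-manifolds and satisfies \eqref{linear}. Then $M$ is connected at infinity, and every reduction is compact.
\end{theo}

\begin{lem}\label{proper}
Under the hypotheses of Theorem \ref{compact}, $f\ge\rho/2-C$ for some constant $C$.
\end{lem}

\begin{proof}
Let $B$ be a closed ball about $o$ outside which $|\nabla f|^2\ge1/2$. If $\phi_t(x)\notin B$ for $0\le t<T$, then
\begin{equation}\label{orbit}
T/2\le f(x)-f(\phi_T(x))\le d(x,\phi_T(x))\le T.
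\end{equation}
If the trajectory of $x$ reaches $B$, we take $T$ to be the first such time and obtain $f(x)\ge\min_Bf+d(x,B)/2$. So it suffices to show that every forward trajectory reaches $B$.

Suppose that the trajectory of $x$ does not. Put $p_i=\phi_i(x)$ and $Q_i=|{\Rm}|(p_i)$. By \eqref{orbit}, $\rho(p_i)\ge i/2-\rho(x)$. Hence the negative times $t_i=-iQ_i$ are bounded, by \eqref{linear}. But
\[
R_{g_{Q_i}(t_i)}(p_i)=R(x)/Q_i\to\infty.
\]
Thus no subsequence can converge as in \eqref{conv}, a contradiction.
\end{proof}

For the next two lemmas we assume only that
\begin{equation}\label{standing}
M\text{ is not Ricci flat,\quad \eqref{linear} holds,\quad and }f\ge\rho/2-C.
\end{equation}
Fix $a>f(o)$ so large that $|\nabla f|^2\ge1/2$ on $E=\{f\ge a\}$. Then $M\setminus E$ is bounded, $\Sigma=\{f=a\}$ is compact, and $(x,t)\mapsto\phi_{-t}(x)$ is a diffeomorphism from $\Sigma\times[0,\infty)$ onto $E$. Let $\tau:E\to[0,\infty)$ be the second component of its inverse. We have
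\begin{equation}\label{tau}
\tau/2\le f-a\le\rho\quad\text{on }E.
\end{equation}

\begin{lem}\label{width}
Assume \eqref{standing}. There is a constant $D$ such that
\begin{equation}\label{sqrt}
d(x,y)^2\le D(1+\rho(x))\quad\text{for all }x,y\in E\text{ with }\tau(x)=\tau(y).
\end{equation}
Moreover, $M$ is connected at infinity.
\end{lem}

\begin{proof}
Let $x_0,y_0\in\Sigma$ and $t\ge16$. By \eqref{tau}, we have $\rho\ge t/2-\sqrt t\ge t/4$ on the balls of radius $\sqrt t$ about $\phi_{-t}(x_0)$ and $\phi_{-t}(y_0)$. So $|{\Rm}|\le4A/t$ there. The function
\[
\ell(t)=d(\phi_{-t}(x_0),\phi_{-t}(y_0))=d_{g(-t)}(x_0,y_0)
\]
is $2$-Lipschitz by \eqref{speed}, and (F) with $r=\sqrt t$ gives $\ell'(t)\le C_1/\sqrt t$ for almost every $t\ge16$. As $\Sigma$ is compact, $\ell(t)\le C_2\sqrt{1+t}$ for all $t\ge0$, with $C_2$ independent of $x_0,y_0$. Together with \eqref{tau}, this proves \eqref{sqrt}.

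Now fix one trajectory $\{\phi_{-t}(y_0):t\ge0\}$. By \eqref{sqrt}, every sufficiently distant point $x$ is joined to it within $\{\rho\ge\rho(x)/2\}$. The trajectory tends to infinity, so $M$ has one end.
\end{proof}

\begin{lem}\label{circle}
Assume \eqref{standing}. Let $p_i\to\infty$ and $Q_i>0$ satisfy $Q_i\rho(p_i)\le A'$ for some $A'$. If $(M,Q_ig,p_i)$ converges smoothly to a complete product $N\times\RR$, then $N$ is compact.
\end{lem}

\begin{proof}
Otherwise $N$ contains a ray. The product of this ray with $\RR$ is a Euclidean half-plane, embedded in $N\times\RR$ with distances preserved. Take a circle of radius $L$ in the half-plane, and let $c_i\subset M$ be its images under the maps defining the convergence.

Since $Q_i\to0$, the scalar curvature of $g$ tends to zero uniformly on $c_i$. As $R>0$ on $M$, it follows that $c_i\subset E$ for large $i$. A continuous function on a circle takes equal values at some pair of antipodal points. Hence there are $x_i,y_i\in c_i$ with
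\[
\tau(x_i)=\tau(y_i),\qquad Q_i\,d(x_i,y_i)^2\to4L^2.
\]
For fixed $L$ we have $\rho(x_i)\le\rho(p_i)+O(Q_i^{-1/2})$. So \eqref{sqrt} yields
\[
4L^2\le D\limsup_{i\to\infty}Q_i(1+\rho(x_i))\le DA'.
\]
This is false when $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Lemmas \ref{basic} and \ref{proper} give \eqref{standing}. Apply Lemma \ref{width}, and then Lemma \ref{circle} with $Q_i=|{\Rm}|(p_i)$ and $A'=A$.
\end{proof}

\section{Roundness and uniqueness of the limit flow}\label{sec-unique}

In this section we keep the hypotheses of Theorem \ref{compact}, so every reduction is compact.

\begin{theo}\label{unique}
The soliton $(M,g,f)$ strongly dimension reduces to a spherical space form.
\end{theo}

Let $F=|{\Ric}|^2/R^2$. This function is scale invariant and takes the same values on $N$ and on $N\times\RR$.

\begin{lem}\label{nocyl}
No reduction satisfies $F\equiv1/2$ on $N\times(-\infty,0]$.
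\end{lem}

\begin{proof}
Suppose that $(N,h(t))$ does. Let $V(t)$ be its volume and $I(t)=\int_NR\,d\mu$. Then
\[
V'=-I,\qquad I'=\int_N\big(\Delta R+2|{\Ric}|^2-R^2\big)\,d\mu=0.
\]
So $I$ is a positive constant, and $V\to\infty$ as $t\to-\infty$.

Define $r=r(t)>0$ by $V=C_0Ir^2$. At a minimum point of $R(\cdot,t)$ we have $|{\Rm}|\le C_0I/V=r^{-2}$. By \eqref{uniform}, the $r$-ball about this point in $N\times\RR$ has volume at least $\kappa r^4$. Its volume is also at most $2rV=2C_0Ir^3$. Hence $r$ is bounded, and so is $V$, a contradiction.
\end{proof}

\begin{lem}\label{round}
Every reduction is a shrinking spherical space form.
\end{lem}

\begin{proof}
Let $\theta=\limsup_{x\to\infty}F(x)$ on $M$, which is finite by \eqref{uniform}. We claim that $F\le\theta$ at every space-time point of every reduction. Indeed, since $g(t)=\phi_t^*g$, the value of $F$ at such a point is a limit of values $F(q_i)$ on $(M,g)$, where $R(q_i)=O(Q_i)$. By \eqref{linear}, $Q_i\to0$. Since $R>0$ on $M$, we get $q_i\to\infty$, which proves the claim.

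Choose $p_i\to\infty$ with $F(p_i)\to\theta$, and let $(N,h(t))$ be a reduction along a subsequence. On this flow $F$ attains its maximum $\theta$ at time $0$. Let $\lambda\ge\mu\ge\nu\ge0$ be the eigenvalues of $\Ric_h$. Hamilton's formula in dimension $3$ \cite[Section 10]{H1} reads
\begin{equation}\label{ham}
\partial_tF=\Delta F+\frac2R\langle\nabla R,\nabla F\rangle-\frac2{R^4}\,|R\,\nabla{\Ric}-\nabla R\otimes{\Ric}|^2-\frac{4P}{R^3},
\end{equation}
where
\[
P=(\lambda-\mu)^2\big(\lambda^2+(\lambda+\mu)(\mu-\nu)\big)+\nu^2(\lambda-\nu)(\mu-\nu)\ge0.
\]
The strong maximum principle gives $F\equiv\theta$ on $N\times(-\infty,0]$, and then \eqref{ham} gives $P\equiv0$. Since $\lambda>0$, this forces $\mu=\lambda$ and $\nu\in\{0,\lambda\}$. Therefore $\theta=1/2$ or $\theta=1/3$, and Lemma \ref{nocyl} excludes the first value.

Thus $|{\Ric}|^2\le R^2/3$ on every reduction. Every reduction is then Einstein with $R>0$, and so has constant positive curvature at each time.
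\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemma \ref{round}, each reduction is some $\mathbb S^3/\Gamma$. Its radius at time $0$ is fixed by $|{\Rm}|=1$, and $|\Gamma|$ is bounded by \eqref{uniform}. The group $O(4)$ has finitely many conjugacy classes of subgroups of each finite order. So there are finitely many reductions up to isometry. Let $N_1,\dots,N_m$ be their slices at time $0$.

The sets $\Omega_j=\{(N_j\times\RR,q):q\in N_j\times\{0\}\}$ are compact and pairwise disjoint in the pointed Gromov--Hausdorff topology. Choose pairwise disjoint open neighborhoods $U_j$ of them. By dimension reduction, the continuous map
\[
x\longmapsto(M,|{\Rm}|(x)g,x)
\]
sends the complement of a compact set into $\bigcup_jU_j$. Since $M$ is connected at infinity, all sufficiently distant points are sent into a single $U_j$. Hence $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
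If the Bryant $3$-soliton is not a reduction, then \eqref{linear} holds by Theorem \ref{decay}, and Theorem \ref{unique} applies.
\end{proof}

\section{Nonnegative Ricci curvature outside a compact set}\label{sec-app}

We now prove Theorem \ref{app}. Assume its hypotheses and that $M$ is not Ricci flat. Put $\alpha=\limsup_{x\to\infty}R(x)\in[0,1]$. The first lemma shortens the two constructions of a line in \cite[Section 9]{CDM}.

\begin{lem}\label{nodecay}
If $\alpha>0$, then $(M,g,f)$ weakly dimension reduces to the Bryant $3$-soliton.
\end{lem}

\begin{proof}
Let $p_i\to\infty$. By (B), \eqref{speed} and $\Hess f=\Ric$, a subsequence of $(M,g,f-f(p_i),p_i)$ converges, together with the associated flows, to a noncollapsed steady soliton $(M',g',f')$ with $\Ric\ge0$. It suffices to choose $p_i$ so that $R(p_i)\to\alpha$ and $M'$ contains a line. Indeed, the Cheeger--Gromoll theorem then gives $M'=N\times\RR$ with $N$ a nonflat noncollapsed steady gradient soliton, and (E) applies. Start with points $x_i\to\infty$ such that $R(x_i)\to\alpha$.

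\textbf{Case 1:} $\alpha<1$. Let $T_i=\rho(x_i)/4$. The curve $\phi_t(x_i)$, $0\le t\le2T_i$, lies in $\{\rho\ge2T_i\}$. For large $i$ we have $\frac{d}{dt}R=2\Ric(\nabla f,\nabla f)\ge0$ along it, so $R\to\alpha$ uniformly on these curves. Take $p_i=\phi_{T_i}(x_i)$. Then $\nabla f'$ has an integral curve $\gamma:\RR\to M'$ of constant speed $v=\sqrt{1-\alpha}>0$. Since $f'$ is convex, for $s<t$ we have
\[
v^2(t-s)=f'(\gamma(t))-f'(\gamma(s))\le v\,d(\gamma(s),\gamma(t)).
\]
Thus $\gamma$ is a line.

\textbf{Case 2:} $\alpha=1$. Suppose $K\subset B(o,r)$. Let $y_i$ be the point at distance $2r$ from $o$ on a minimal geodesic to $x_i$. After passing to a subsequence,
\[
|\nabla f|(x_i)\le i^{-2},\qquad\rho(x_i)\ge2i,\qquad d(y_i,y_j)\le r.
\]
Then $d(x_i,x_j)\le\rho(x_i)+\rho(x_j)-3r$, so minimal geodesics from $x_i$ to $x_j$ avoid $K$. Let $\sigma$ be such a geodesic, with unit speed, where $j>i$ is so large that its length is at least $2i$. Along $\sigma$ we have $0\le\Ric\le g$, and hence
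\[
\int_\sigma|\nabla_{\sigma'}\nabla f|^2\le\int_\sigma\Ric(\sigma',\sigma')=\int_\sigma(f\circ\sigma)''\le2i^{-2}.
\]
Take $p_i=\sigma(i)$. Then $\rho(p_i)\ge i$, and the Cauchy--Schwarz inequality gives $|\nabla f|(p_i)\le i^{-2}+\sqrt{2/i}$. So $R(p_i)\to1$, and the geodesics subconverge to a line.
\end{proof}

The next splitting argument is due to Deng and Zhu \cite{DZ1}.

\begin{lem}\label{split}
If $Q_i\to0$, every complete smooth limit of $(M,g_{Q_i}(t),p_i)$ has the form $(N\times\RR,h(t)+ds^2)$.
\end{lem}

\begin{proof}
The field $X_i=Q_i^{-1/2}\nabla f$ is the gradient of $Q_i^{1/2}(f-f(p_i))$ for $g_{Q_i}(0)$, and it is invariant under $\phi_t$. With respect to each metric $g_{Q_i}(t)$ it satisfies
\[
|X_i|^2=1-Q_iR,\qquad\nabla X_i=Q_i^{1/2}\Ric.
\]
So it subconverges to a field $X$ which is unit and parallel at all times, and is the gradient of a function $s$ at time $0$. Since $\Ric(X,\cdot)=0$, its dual $1$-form is $ds$ at all times. This gives the splitting.
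\end{proof}

\begin{proof}[Proof of Theorem \ref{app}]
By Lemma \ref{nodecay} we may assume $\alpha=0$. Chan \cite{Chan} proved that a complete non-Ricci-flat steady gradient $4$-soliton with $R\to0$ at infinity satisfies $|{\Rm}|\le C_0R$. If $\rho R$ is unbounded, Lemmas \ref{pick}, \ref{split} and \ref{bryant} show that the Bryant $3$-soliton is a reduction. So we may assume \eqref{linear}.

Choose the ball $B$ in the proof of Lemma \ref{proper} to contain $K$. A forward trajectory avoiding $B$ would tend to infinity by \eqref{orbit}, with $R$ positive and nondecreasing along it. This is impossible, so \eqref{orbit} gives \eqref{standing} as before. After adding a constant to $f$, we have $2f\ge1+\rho$ and $|{\Rm}|\le C/f$.

Let $p_i\to\infty$ and $Q_i=1/f(p_i)$. For fixed $L$ and large $i$, we have $f\ge f(p_i)/2$ on $B_{Q_ig}(p_i,L)$. Since $f\circ\phi_t\ge f$ for $t\le0$, the curvature of $g_{Q_i}(t)$ on this ball is at most $2C$ for all $t\le0$. By (B) and Lemma \ref{split}, a subsequence converges to a $\kappa$-noncollapsed flow on a product $N\times\RR$, with bounded curvature.

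By Lemma \ref{circle}, $N$ is compact. It is not flat, because a flat $N\times\RR$ would be collapsed at large scales. So it has $R>0$ by (A), and $|{\Rm}|(p_i)/Q_i$ has a positive finite limit. Thus $(M,g,f)$ dimension reduces to $3$-manifolds, and Theorem \ref{main} applies.
\end{proof}

\end{document}
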